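\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{assumption}[teo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\jx}{\langle x\rangle}

\title{A short proof of local existence for an inhomogeneous coagulation model with sedimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a coagulation equation in which clusters of volume $v$ fall with speed $v^{\alpha}$. Cristian, Niethammer and Vel\'azquez showed that it has mass-conserving solutions for short times, even for kernels that cause instantaneous gelation when there is no transport. We give a short, self-contained proof of their theorem. It rests on an explicit supersolution, namely a power weight multiplied by an exponential in time and by a bounded increasing function of the position. The argument works for every $\alpha>0$ and for continuous initial data, and it also gives uniqueness among solutions with the same decay.
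\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Droplets that fall at a speed depending on their volume, and coalesce when one overtakes another, are described in \cite{HNS} by an equation of the form
\begin{align}\label{model}
\partial_t f(x,v,t)+v^{\alpha}\partial_x f(x,v,t)
&=\frac12\int_0^v K(v-v',v')f(x,v-v',t)f(x,v',t)\der v'\nonumber\\
&\qquad-\int_0^\infty K(v,v')f(x,v,t)f(x,v',t)\der v'.
\end{align}
The unknown $f$ is the number density of clusters with volume $v>0$ and vertical position $x\in\R$. Multiplying the relative speed of two spheres by their cross-section gives the differential sedimentation kernel
\begin{align}\label{rain}
K(v,v')=|v^{\alpha}-v'^{\alpha}|\,(v^{\frac13}+v'^{\frac13})^2 .
\end{align}
Stokes' law corresponds to $\alpha=\frac23$, and the homogeneity of \eqref{rain} is then $\frac43$.

Without the transport term, such growth is incompatible with conservation of mass. For the sum kernel
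\begin{align}\label{sum}
K(v,v')=v^{\gamma}+v'^{\gamma}
\end{align}
with $\gamma>1$, mass escapes to infinite volume instantaneously \cite{vD,CdC}. The corresponding result for kernels that vanish on the diagonal, as \eqref{rain} does, is in \cite{CNVgel}.

Cristian, Niethammer and Vel\'azquez \cite{CNV} proved that sedimentation prevents this. If $K$ grows no faster than \eqref{sum} with $\gamma<1+\alpha$ and satisfies a monotonicity condition, then \eqref{model} has mass-conserving solutions for short times. The purpose of this paper is to give a short and elementary proof of their result.

\subsection{Main result}

\subsubsection*{Mass-conserving solutions on a short time interval}

The class of kernels and the notion of solution are those of \cite{CNV}, except that we allow any $\alpha>0$. We write $\Omega_T:=\R\times(0,\infty)\times[0,T]$.

\begin{assumption}\label{ass}
The kernel $K\colon[0,\infty)^2\to[0,\infty)$ is continuous and symmetric. There are $K_1>0$ and $\gamma\in[0,1+\alpha)$ such that
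\begin{align}
K(v,v')&\le K_1(v^{\gamma}+v'^{\gamma})&&\text{for all } v,v'\ge0,\label{growth}\\
K(v-v',v')&\le K(v,v')&&\text{for } 0\le v'\le \tfrac v2.\label{mono}
\end{align}
\end{assumption}

\begin{defi}[Mild solutions]\label{def mild}
Let $m>\frac{\gamma+1}{\alpha}$ and $T>0$. Let $f\in C(\Omega_T)$ be non-negative and such that, for some constant $C_T$,
\begin{align}\label{moment condition}
\sup_{t\in[0,T]}\int_0^\infty(1+v^{\gamma})f(x,v,t)\der v\le\frac{C_T}{\max\big\{1,|x|^{m-\frac{\gamma+1}{\alpha}}\big\}},\qquad x\in\R .
\end{align}
Set
\begin{align*}
a[f](x,v,t)&:=\int_0^\infty K(v,v')f(x,v',t)\der v',\\
S[f](x,v,s,t)&:=\exp\Big(-\int_s^t a[f](x-(t-\tau)v^{\alpha},v,\tau)\der\tau\Big).
\end{align*}
Then $f$ is a \emph{mild solution} of \eqref{model} if, for all $(x,v,t)\in\Omega_T$ and with $x_s:=x-(t-s)v^{\alpha}$,
\begin{align}\label{mild}
f(x,v,t)&=S[f](x,v,0,t)\,f(x_0,v,0)\nonumber\\
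&\quad+\frac12\int_0^t S[f](x,v,s,t)\int_0^v K(v-v',v')f(x_s,v-v',s)f(x_s,v',s)\der v'\der s .
\end{align}
\end{defi}

\begin{defi}\label{def mass}
A mild solution is \emph{mass-conserving} if its total mass $\int_\R\int_0^\infty vf(x,v,t)\der v\der x$ has the same value for all $t\in[0,T]$.
\end{defi}

\begin{teo}[Local existence and uniqueness]\label{main}
Let $\alpha>0$, let $K$ satisfy Assumption \ref{ass}, and let $m$ and $p$ be real numbers with
\begin{align}\label{parameters}
m>\max\Big\{\frac{2\gamma+1}{\alpha},\ \frac2\alpha+1\Big\},\qquad p=\alpha m .
\end{align}
For every $C_0>0$ there is a time $T_0=T_0(\alpha,\gamma,m,K_1,C_0)>0$ with the following property. If $T\in(0,T_0]$ and $\fin\in C(\R\times(0,\infty))$ satisfies
\begin{align}\label{data}
0\le\fin(x,v)\le\frac{C_0}{1+|x|^m+v^p},
\end{align}
then \eqref{model} has a mass-conserving mild solution $f$ on $[0,T]$ with $f(\cdot,\cdot,0)=\fin$ and
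\begin{align}\label{decay}
f(x,v,t)\le\frac{C_*}{1+|x|^m+v^p}\qquad\text{on }\Omega_T
\end{align}
for some $C_*>0$. No other mild solution with this initial datum satisfies a bound of the form \eqref{decay}.
\end{teo}

\begin{rmk}
The main theorem of \cite{CNV} is the existence statement of Theorem \ref{main} in the case where $\alpha\in(0,1)$, $\fin$ is of class $C^1$, and $m$ is an even integer that also exceeds $\frac2\alpha+3$. The question of extending the result to $\alpha>1$ is raised there.
\end{rmk}

\begin{rmk}
The kernels \eqref{rain} and \eqref{sum} are non-decreasing in $v$ for $v\ge v'$, so they satisfy \eqref{mono}. The theorem therefore applies to \eqref{rain} for every $\alpha>0$, with $\gamma=\alpha+\frac23$, and to \eqref{sum} for $0\le\gamma<1+\alpha$.
\end{rmk}

Condition \eqref{mono} is the Galkin--Tupchiev condition, which is also used for coagulation with spatial diffusion, see \cite{LM} and the survey of related work in \cite{Norris}. For earlier results on coagulation with transport, including Galkin's existence theorem for a discrete sedimentation model, we refer to the introduction of \cite{CNV}. More recently, Cristian and Vel\'azquez \cite{CV} studied \eqref{model} with a small factor $\epsilon$ in front of the coagulation terms. Using an upper bound defined separately on three regions, they obtained an existence time that is exponentially large in $1/\epsilon$. We do not address that regime.

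To our knowledge, the only previous proof of the local existence theorem is the one in \cite{CNV}. There a supersolution is built from the solution of an auxiliary transport equation with curved characteristics in the $(x,v)$-plane. That function is not monotone in $v$ and has to be flattened below a local maximum. This requires bounds on first and second derivatives of the characteristics, followed by a verification of the supersolution inequality region by region. The solution is then obtained as a limit of solutions of linear integro-differential equations.

Our proof uses instead the explicit supersolutions
\[
e^{\lambda t+\psi(x)}\big(\sqrt{1+x^2}+v^{\alpha}\big)^{-q},\qquad 0\le q\le m,
\]
where $\psi$ is bounded and increasing. We apply one inequality for these functions, Proposition \ref{super}, twice. With $q=m$ it gives an invariant set for the right-hand side of \eqref{mild}, and with $q=m-\frac\gamma\alpha$ it gives convergence of the Picard iterates. Only straight characteristics occur, and we need neither a truncation of the kernel nor a compactness argument.

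Several ideas are borrowed. From \cite{CNV} we take the strategy of freezing the density of the smaller collision partner and looking for a supersolution, the use of \eqref{mono} to cancel gain against loss, and the measurement of differences in a weight that is larger by a factor of order $v^{\gamma}$. A function like $\psi$ also appears there, as a tool for integrating the curved characteristics. Explicit pointwise barriers are classical for the Boltzmann equation \cite{KS}. Using a bounded multiplier whose derivative has a favorable sign is the idea behind Alinhac's ghost weight \cite{Alinhac}. The iteration is concluded by the argument for nonlinear contractions, see \cite{Browder,BW}, which we reproduce in full.

\section{Proof of the main theorem}

\subsection{Formal motivation for the choice of weight}

This subsection is heuristic and is not used in the proof. As explained in \cite{HNS,CNV}, a large cluster grows mainly by absorbing small ones, so that for large $v$
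\[
\partial_tf+v^{\alpha}\partial_xf\approx-v^{\gamma}M_1\,\partial_vf,\qquad M_1:=\int_0^\infty v'f(x,v',t)\der v'.
\]
Suppose that $M_1\le M(x)$ for an integrable function $M$. If $f$ decays like a power of $v$, then $|\partial_vf|\lesssim f/v$, and the right-hand side acts as a growth rate of size at most $v^{\gamma-1}M(x)$. For $\gamma>1$ this rate is unbounded, so no factor $e^{\lambda t}$ can absorb it. A factor $e^{\psi(x)}$ with $\psi'=M$, however, produces the rate $v^{\alpha}M(x)$ on the left-hand side. This dominates for large $v$ because $\gamma-1<\alpha$. Since $M$ is integrable, the factor is bounded and does not alter the decay. Bounded values of $v$ are handled by $e^{\lambda t}$.

\subsection{Bounds for the weights}

\noindent\textbf{Notation and assumptions.}
From now on the hypotheses of Theorem \ref{main} are in force. The constants $C$, $C_1$, $C_2$ are positive and depend only on $\alpha,\gamma,m,K_1$, and $C$ may change from line to line. We often omit the variables $x$ and $t$. By the symmetry of $K$, the gain term in \eqref{model} equals $Q[f,f]$, where
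\[
Q[f,g](v):=\int_0^{v/2}K(v-v',v')f(v')g(v-v')\der v'.
\]

Let
\[
\jx:=\sqrt{1+x^2},\qquad \rho(x,v):=\jx+v^{\alpha},\qquad b(v):=1+v^{\gamma}.
\]
Since $\rho$ lies between $\max\{1,|x|,v^\alpha\}$ and three times this number, we have
\begin{align}\label{equivalence}
3^{-m}\rho^m\le 1+|x|^m+v^p\le3\rho^m .
\end{align}
For $k\ge0$ and $\alpha q>k+1$, the substitution $v=\jx^{1/\alpha}z$ gives
\begin{align}\label{moments}
\int_0^\infty v^k\rho(x,v)^{-q}\der v=\jx^{\frac{k+1}{\alpha}-q}\int_0^\infty\frac{z^k\der z}{(1+z^{\alpha})^q}<\infty .
\end{align}
In particular, since $m>\frac2\alpha+1$, the function
\[
\psi(x):=\int_{-\infty}^x\int_0^\infty v\,\rho(y,v)^{-m}\der v\der y
\]
is non-negative, bounded and of class $C^1$.

Let $\lambda>0$, to be fixed in \eqref{lambda}, and let $0<T\le1/\lambda$. For $q\in[0,m]$ we define on $\Omega_T$
\begin{align}\label{weights}
W_q(x,v,t):=e^{\lambda t+\psi(x)}\rho(x,v)^{-q},\qquad H:=W_{m-\frac\gamma\alpha}=\rho^{\frac\gamma\alpha}\,W_m .
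\end{align}
Because $\lambda t\le1$, we have, with a constant that does not depend on $\lambda$,
\begin{align}\label{comparable}
\rho^{-q}\le W_q\le C\rho^{-q}.
\end{align}
Moreover, $\rho\ge\max\{1,v^\alpha\}$ implies
\begin{align}\label{gap}
W_m\le H\qquad\text{and}\qquad bW_m\le2H .
\end{align}

\begin{lem}\label{lemma weights}
For $q\in[0,m]$ and every measurable $h\ge0$,
\begin{align}\label{gain}
Q[h,W_q](v)\le W_q(v)\int_0^{v/2}K(v,v')\Big(1+2^{p+1}\frac{v'}{v}\Big)h(v')\der v' .
\end{align}
Furthermore, there is a constant $C_1$ such that
\begin{align}\label{cross}
Q[W_m,H]\le C_1bH\qquad\text{and}\qquad Q[H,W_m]+a[H]W_m\le C_1H .
\end{align}
\end{lem}

\begin{proof}
Let $\theta:=v'/v\in[0,\frac12]$. Then $\rho(x,v-v')\ge(1-\theta)^{\alpha}\rho(x,v)$, and therefore
\[
\frac{W_q(v-v')}{W_q(v)}\le(1-\theta)^{-p}\le1+2^{p+1}\theta ,
\]
where the last inequality holds by convexity on $[0,\frac12]$. Together with \eqref{mono}, this gives \eqref{gain}.

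By \eqref{growth} we have $K(v,v')\le K_1b(v)b(v')$. Since $\alpha(m-\frac\gamma\alpha)>\gamma+1$, it follows from \eqref{moments} and \eqref{comparable} that $\int_0^\infty bH\der v\le C$. Hence $a[W_m]\le a[H]\le Cb$. As \eqref{gain} implies $Q[h,W_q]\le Ca[h]W_q$, we obtain
\[
Q[W_m,H]\le CbH,\qquad Q[H,W_m]+a[H]W_m\le CbW_m .
\]
Now \eqref{cross} follows from \eqref{gap}.
\end{proof}

\subsection{An explicit supersolution for the linear problem}

Put $A:=3^mC_0$, so that $\fin\le A\rho^{-m}\le AW_m(\cdot,\cdot,0)$ by \eqref{data} and \eqref{equivalence}. We work in the set
\[
\X:=\{f\in C(\Omega_T):\ 0\le f\le AW_m\}.
\]
For $f,g\in\X$, the functions $a[f]$ and $Q[f,g]$ are continuous on $\Omega_T$ by dominated convergence. For $a[f]$ we use that $f\le CA(1+v^\alpha)^{-m}$ and $p>\gamma+1$. For $Q[f,g]$ we substitute $v'=\theta v$ and use that $f$ and $g$ are bounded.

Let $D$ denote the derivative along the lines $t\mapsto(x+v^{\alpha}t,v,t)$. On $C^1$ functions it coincides with $\partial_t+v^{\alpha}\partial_x$. For $f\in\X$ we write
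\[
L_fu:=Du+a[f]u .
\]
The next proposition is the central estimate of the paper.

\begin{prop}[Supersolution]\label{super}
There is $\lambda_0>0$, depending only on $\alpha,\gamma,m,K_1$ and $A$, such that for all $f\in\X$ and $q\in[0,m]$
\begin{align}\label{super ineq}
L_fW_q\ge Q[f,W_q]+(\lambda-\lambda_0)W_q\qquad\text{on }\Omega_T .
\end{align}
\end{prop}

\begin{proof}
Since $|\partial_x\rho|\le1$ and $v^{\alpha}\le\rho$, we have
\begin{align}\label{transport}
DW_q=\Big(\lambda+v^{\alpha}\psi'(x)-q\,\frac{v^{\alpha}\partial_x\rho}{\rho}\Big)W_q\ge\big(\lambda-m+v^{\alpha}\psi'(x)\big)W_q .
\end{align}
We apply \eqref{gain} with $h=f$. The term $1$ in the parenthesis contributes at most $a[f]W_q$. In the other term we use $K(v,v')\le2K_1v^{\gamma}$ and $f\le CA\rho^{-m}$. This gives a constant $C_2$ such that
\begin{align}\label{coag}
Q[f,W_q]\le\big(a[f]+J\big)W_q,\qquad J:=C_2A\,v^{\gamma-1}\int_0^{v/2}v'\rho(x,v')^{-m}\der v' .
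\end{align}
The last integral is at most $\psi'(x)$ by the definition of $\psi$, and it is at most $v^2$ because $\rho\ge1$. Since $\gamma<1+\alpha$, we can choose $R>0$ with
\begin{align}\label{R}
C_2AR^{\gamma-1-\alpha}\le1 .
\end{align}
Then $J\le v^{\alpha}\psi'(x)$ for $v\ge R$, and $J\le C_2AR^{\gamma+1}$ for $v\le R$. Thus \eqref{transport} and \eqref{coag} yield \eqref{super ineq} with $\lambda_0:=m+C_2AR^{\gamma+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Neither $\lambda_0$ nor $C_1$ depends on $\lambda$, so we may now fix
\begin{align}\label{lambda}
\lambda:=\lambda_0+3C_1A,\qquad T_0:=1/\lambda,\qquad T\in(0,T_0].
\end{align}

Let $f\in\X$ and $h\in C(\Omega_T)$. On each line $t\mapsto(x+v^{\alpha}t,v,t)$, the equation $L_fu=h$ is a scalar linear ODE with continuous coefficients. It is therefore equivalent to
\begin{align}\label{duhamel}
u(x,v,t)=S[f](x,v,0,t)\,u(x_0,v,0)+\int_0^tS[f](x,v,s,t)\,h(x_s,v,s)\der s,
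\end{align}
with $x_s$ as in Definition \ref{def mild}. In particular, $u$ is continuous on $\Omega_T$ if its initial value is continuous, and $u\ge0$ if its initial value and $h$ are non-negative. Applying the latter fact to $U\pm u$ gives the comparison principle
\begin{align}\label{comparison}
|L_fu|\le L_fU\ \text{ on }\Omega_T,\quad |u|\le U\ \text{ at }t=0\qquad\Longrightarrow\qquad|u|\le U\ \text{ on }\Omega_T .
\end{align}

For $f\in\X$ we define $\Gamma f\in C(\Omega_T)$ by
\[
L_f(\Gamma f)=Q[f,f],\qquad \Gamma f(\cdot,\cdot,0)=\fin .
\]
By \eqref{duhamel}, the fixed points of $\Gamma$ are exactly the solutions of \eqref{mild} in $\X$ with initial datum $\fin$. We measure distances in the norm
\[
\|u\|:=\sup_{\Omega_T}\frac{|u|}{H}.
\]
The map $f\mapsto f/H$ identifies $\X$ with a closed set of bounded continuous functions, so $\X$ is complete. By \eqref{gap}, its diameter is at most $A$.

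\begin{prop}\label{contraction}
The map $\Gamma$ sends $\X$ into itself, and for all $f,g\in\X$
\begin{align}\label{contraction ineq}
\|\Gamma f-\Gamma g\|+\frac1{2A}\|\Gamma f-\Gamma g\|^2\le\|f-g\| .
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: (Invariance)} For $f\in\X$, Proposition \ref{super} with $q=m$ gives
\[
0\le L_f(\Gamma f)=Q[f,f]\le AQ[f,W_m]\le L_f(AW_m).
\]
Since $0\le\fin\le AW_m(\cdot,\cdot,0)$, we deduce from \eqref{duhamel} and \eqref{comparison} that $0\le\Gamma f\le AW_m$.

\medskip\noindent
\textbf{Step 2: (Differences)} Let $u:=\Gamma f-\Gamma g$ and $\delta:=\|f-g\|$. Then $u=0$ at $t=0$, and
\[
L_fu=Q[f,f-g]+Q[f-g,g]-a[f-g]\,\Gamma g .
\]
We have $|f-g|\le\delta H$, and both $g$ and $\Gamma g$ belong to $\X$. The second bound in \eqref{cross} therefore gives
\[
|L_fu|\le\delta E,\qquad E:=Q[f,H]+C_1AH .
\]
The first bound in \eqref{cross} and $b\ge1$ give $E\le2C_1AbH$. Hence, by \eqref{lambda} and Proposition \ref{super} with $q=m-\frac\gamma\alpha$,
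\[
\Big(1+\frac1b\Big)E\le Q[f,H]+3C_1AH\le L_fH .
\]
Multiplication by $1+\frac1b$ commutes with $L_f$, because $b$ depends only on $v$. We can thus apply \eqref{comparison} to $(1+\frac1b)u$ and $U=\delta H$. In terms of $r:=|u|/H$, the result is
\[
r+\frac rb\le\delta\qquad\text{on }\Omega_T .
\]
On the other hand, Step 1 and \eqref{gap} give $|u|\le AW_m\le2AH/b$, that is, $\frac1b\ge\frac r{2A}$. Consequently $r+\frac{r^2}{2A}\le\delta$ on $\Omega_T$, and taking the supremum proves \eqref{contraction ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: (Existence)} The sets $\Gamma^n(\X)$ decrease with $n$. By \eqref{contraction ineq}, their diameters $\delta_n\le A$ satisfy
\[
\delta_{n+1}+\frac{\delta_{n+1}^2}{2A}\le\delta_n .
\]
So $\delta_n$ decreases to a limit, and passing to the limit in this inequality shows that the limit is $0$. The iterates $f_k:=\Gamma^k(0)$ lie in $\Gamma^n(\X)$ for $k\ge n$. They therefore form a Cauchy sequence and converge to some $f\in\X$. By \eqref{contraction ineq} the map $\Gamma$ is continuous, so $\Gamma f=f$. Every fixed point lies in all the sets $\Gamma^n(\X)$, hence $f$ is the only one.

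Since $f\le CA\rho^{-m}$, the bound \eqref{decay} follows from \eqref{equivalence}. Condition \eqref{moment condition} follows from \eqref{moments} with $k=0$ and $k=\gamma$. Thus $f$ is a mild solution with initial datum $\fin$.

\medskip\noindent
\textbf{Step 2: (Mass conservation)} We use the standard truncation of the test function $v$. By \eqref{moments} and \eqref{parameters}, uniformly in $x$ and $t$,
\[
\int_0^\infty v^{\gamma}f\der v\le CA\qquad\text{and}\qquad\int_\R\int_0^\infty(1+v)f\der v\der x\le CA .
\]
By \eqref{growth},
\[
\big(1+\min\{v,v'\}\big)K(v,v')\le K_1\big(v^{\gamma}(1+v')+v'^{\gamma}(1+v)\big).
\]
Hence the function $F:=K(v,v')f(x,v,s)f(x,v',s)$ satisfies
\begin{align}\label{integrable}
\int_0^T\!\!\int_\R\int_0^\infty\!\!\int_0^\infty\big(1+\min\{v,v'\}\big)F\der v'\der v\der x\der s<\infty .
\end{align}
Integrating $L_ff=Q[f,f]$ along a line gives
\[
f(x+v^{\alpha}t,v,t)-\fin(x,v)=\int_0^t\big(Q[f,f]-a[f]f\big)(x+v^{\alpha}s,v,s)\der s .
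\]
We multiply by $\varphi_N(v):=\min\{v,N\}$ and integrate in $x$ and $v$. As $\varphi_N$ is bounded, \eqref{integrable} justifies the use of Fubini's theorem. After translating in $x$, substituting $v\mapsto v+v'$ in the gain term and symmetrizing the loss term, we obtain
\begin{align}\label{weak}
\int_\R\int_0^\infty\varphi_N(v)\big(\fin(x,v)-f(x,v,t)\big)\der v\der x
=\frac12\int_0^t\!\!\int_\R\int_0^\infty\!\!\int_0^\infty\Delta_N F\der v'\der v\der x\der s,
\end{align}
where $\Delta_N:=\varphi_N(v)+\varphi_N(v')-\varphi_N(v+v')$. We have $0\le\Delta_N\le\min\{v,v'\}$, and $\Delta_N=0$ as soon as $N\ge v+v'$. By \eqref{integrable} and dominated convergence, the right-hand side of \eqref{weak} tends to $0$ as $N\to\infty$. The left-hand side tends to the difference of the total masses at times $0$ and $t$, which are both finite. So $f$ is mass-conserving.

\medskip\noindent
\textbf{Step 3: (Uniqueness)} Let $f$ and $g$ be mild solutions on $[0,T]$ with the same initial datum, both satisfying \eqref{decay} with a constant $C_*$. We repeat the construction with $C_*$ in place of $C_0$, and call the resulting time $T_*$. On $[0,\min\{T,T_*\}]$, both solutions belong to the corresponding set $\X$ and are fixed points of $\Gamma$. By Step 1 they agree there. The equation $L_ff=Q[f,f]$ is invariant under time translations, and \eqref{decay} holds with the same constant at all times. Finitely many repetitions of this argument therefore give $f=g$ on $\Omega_T$.
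\end{proof}

\begin{rmk}
The strict inequality $\gamma<1+\alpha$ was used only to arrange \eqref{R}. If $\gamma=1+\alpha$, then \eqref{R} holds with $R=1$ provided that $C_2A\le1$. Theorem \ref{main} thus remains true at this endpoint when $C_0\le 3^{-m}/C_2$.
\end{rmk}

\end{document}
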